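\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\nn}{\mathcal{N}}
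\newcommand{\wL}{\widetilde{\LL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bul}{^{\bullet}}

\title[Finite approximations by a Lang argument]{Finite approximations of
$p$-local compact groups by a Lang argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez proved that every $p$-local compact group is approximated by
$p$-local finite groups, obtained as fixed points of unstable Adams
operations. The difficulty is the saturation of the fixed-point fusion
systems. We give a short proof, which twists the operation by an element of
the maximal torus and applies Lang's theorem to a subtorus.
\end{abstract}

\maketitle

Broto, Levi and Oliver \cite{BLO3} defined $p$-local compact groups in order
to treat the $p$-completed classifying spaces of finite groups, compact Lie
groups and $p$-compact groups within one theory. Such an object is a triple
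$\g=(S,\FF,\LL)$. The group $S$ is discrete $p$-toral and plays the part of a
Sylow subgroup, the saturated fusion system $\FF$ records conjugacy among its
subgroups, and the centric linking system $\LL$ provides the classifying space
$B\g=|\LL|^\wedge_p$. When $S$ is finite one speaks of a $p$-local finite
group.

Counting and transfer arguments are available in the finite case, and it is
useful to be able to reduce to it. For Lie groups, Friedlander and Mislin
\cite{FM} did this by means of finite groups of Lie type. The corresponding
notion here is an \emph{approximation of $\g$ by $p$-local finite groups}: an
increasing sequence of finite triples $(S_i,\FF_i,\LL_i)$, with $\FF_i$
saturated, which exhausts $\g$ in the sense of Definition \ref{def:approx}.
The purpose of this paper is to give a simpler proof of the following theorem
of Gonz\'alez \cite[Theorem 1]{G16}.

\begin{Th}\label{main}
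For each $p$-local compact group $\g=(S,\FF,\LL)$ there is an approximation
$\{(S_i,\FF_i,\LL_i)\}_{i\ge0}$ of $\g$ by $p$-local finite groups, with
$B\g\simeq(\hocolim|\LL_i|)^\wedge_p$.
\end{Th}

The approximations are fixed points of the unstable Adams operations of Junod,
Levi and Libman \cite{JLL}; homotopy fixed points on $p$-compact groups had
been studied by Broto and M{\o}ller \cite{BM}. Gonz\'alez first obtained finite
transporter systems in this way, and proved saturation in rank one and for
$U(n)$ \cite{G12}. He settled the general case in \cite{G16}, where he also
deduced a stable elements theorem and a description of the spaces of maps
$BP\to B\g$. We know of no other proof of Theorem \ref{main}. Its core is
\cite[Proposition 3.17]{G16}, an argument in ten steps.

Let us explain where the difficulty lies. An operation $\psi$ has a finite
group of fixed points $S_\psi$, carrying a fusion system $\FF_\psi$. By a known
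criterion, $\FF_\psi$ is saturated if each $P\le S_\psi$ whose closure $P\bul$
is not $\FF$-centric fails, in a strong sense, to be $\FF_\psi$-centric and
radical. Up to conjugation by the maximal torus $T$ there are only finitely
many closures. We may therefore ask $\psi$ to fix a chain of morphisms showing
that a representative $R$ is not centric. However, $P\bul=tRt^{-1}$ for an
element $t\in T$ over which we have no control, and conjugation by $t$ does not
preserve fixed points.

We leave $R$ and the chain where they are, and move the operation. Thus $\psi$
is replaced by its conjugate $\sigma=c_z\psi$, where $z=t^{-1}\psi(t)$, just as
one twists a Frobenius map of an algebraic group \cite{Lang,St}. Apart from one
elementary case, the chain can be chosen to commute with $z$ modulo the identity
component $A$ of $R$. It is then fixed by $\sigma$ modulo $A$. Lang's theorem
for $A$, which amounts to the divisibility of $A$, corrects it to a chain that
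is fixed exactly.

Much of the outline is due to Gonz\'alez. We keep his telescopic system, his
fixed-point triples and his choice of saturation criterion. The subgroup $Z$ in
Proposition \ref{key}, the distinction according to whether $Z\le R$, and the
use of a $K$-normalizer and of Alperin's theorem are adapted from Steps 5--7, 9
and 10 of his argument. The element $t^{-1}\psi(t)$ occurs in
\cite[Lemma 1.18]{G16}, and divisibility is used to produce fixed points both in
his Step 4 and in \cite[Lemma 2.6]{JLL}. What is new is the twisting argument,
which takes place entirely in the automorphism groups of $\LL$. It makes
unnecessary the passage to the normalizer $p$-local compact group of $A$, the
finite retraction pairs needed to compare its fixed points with those of $\g$,
the quotient transporter system by $A$, and the centralizer subsystem of that
quotient. We also need no separate treatment of the subgroups with
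$P<P\bul\cap S_\psi$, and no information on how Adams operations are
constructed. No result of \cite{G12} or \cite{G16} is used in the proof.

\medskip

\emph{Organization of the paper.} Section \ref{Sback} states the results that
we quote. In Section \ref{Stel} we enlarge $\LL$ so that it has enough finite
objects. Section \ref{Sfix} contains the proof of Theorem \ref{main}, restated
as Theorem \ref{final}, and ends with an example of a twisted operation.

\tableofcontents

\section{Background on fusion and transporter systems}\label{Sback}

In this section we fix a prime $p$ and collect what we need from
\cite{BLO3,BLO6,JLL,OV}.

A \emph{discrete $p$-toral group} $P$ is an extension of a \emph{torus}
$P^\circ\cong(\Z/p^\infty)^r$, its identity component, by a finite $p$-group. It
is an increasing union of finite $p$-groups. Its \emph{order} is the pair
$|P|=(r,|P/P^\circ|)$, compared lexicographically, and proper subgroups have
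smaller order. Throughout, $S$ is discrete $p$-toral and $T=S^\circ$. Every torus
in $S$ lies in $T$. We write $c_g(x)={}^gx=gxg^{-1}$ and
$N_S(P,Q)=\{g\in S\mid{}^gP\le Q\}$.

Fusion systems and saturation are as in \cite[Section 2]{BLO3}. A subgroup $P$
is \emph{$\FF$-centric} if $C_S(Q)\le Q$ for all its $\FF$-conjugates $Q$, and
\emph{$\FF$-radical} if $O_p(\Out_\FF(P))=1$. Overgroups of centric subgroups
are centric. If $\FF$ is saturated, each $\FF$-conjugacy class of subgroups is a
finite union of $S$-classes \cite[Lemma 2.5]{BLO3}, and $\Aut_S(P)$ has finite
index prime to $p$ in $\Aut_\FF(P)$ for $P$ fully normalized. In that case we
also have \emph{Alperin's theorem} \cite[Theorem 3.6]{BLO3}: each morphism of
$\FF$ is a composite of restrictions of automorphisms of $\FF$-centric
subgroups.

\begin{defi}[{\cite[Appendix A]{BLO6}}]\label{def:transp}
Let $\FF$ be a fusion system over $S$, and let $\hh$ be a nonempty set of
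subgroups closed under $\FF$-conjugacy and overgroups. Let $\TT_\hh(S)$ be the
category with objects $\hh$ and morphism sets $N_S(P,Q)$. Consider a category
$\TT$ with objects $\hh$, and functors
\[
\TT_\hh(S)\xrightarrow{\ \eps\ }\TT\xrightarrow{\ \rho\ }\FF
\]
sending each object to itself. Put $E(P)=\Ker(\Aut_\TT(P)\to\Aut_\FF(P))$. The
morphisms $\eps(1)$ are called inclusions. If
$\varphi\,\eps(1)=\eps(1)\,\varphi'$, then $\varphi'$ is a \emph{restriction} of
$\varphi$, and $\varphi$ an \emph{extension} of $\varphi'$. We call $\TT$ a
\emph{transporter system} associated to $\FF$ if the following axioms hold.
\begin{itemize}
\item[(A)] Each map $\rho\colon\Mor_\TT(P,Q)\to\Hom_\FF(P,Q)$ is onto, and its
fibres are free $E(P)$-orbits under right composition. The group $E(Q)$ acts
freely by left composition.
\item[(B)] The functor $\eps$ is faithful, and $\rho(\eps(g))=c_g$.
\item[(C)] $\varphi\,\eps(g)=\eps(\rho(\varphi)(g))\,\varphi$ for
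$\varphi\in\Mor_\TT(P,Q)$ and $g\in P$.
\item[(I)] Each object is isomorphic to some $P$ for which $\eps(N_S(P))$ has
finite index prime to $p$ in $\Aut_\TT(P)$.
\item[(II)] If $\varphi\in\Iso_\TT(P,Q)$, $P\trianglelefteq\bar P\le S$,
$Q\trianglelefteq\bar Q\le S$ and
$\varphi\,\eps(\bar P)\,\varphi^{-1}\le\eps(\bar Q)$, then $\varphi$ extends to
a morphism $\bar P\to\bar Q$.
\item[(III)] Given objects $P_1\le P_2\le\cdots$ and morphisms
$\varphi_n\colon P_n\to S$, each extending the previous one, there is a common
extension $\bigcup P_n\to S$.
\end{itemize}
\end{defi}

By (A), a morphism $\varphi$ is invertible whenever $\rho(\varphi)$ is, and it
has a unique restriction $P'\to Q'$ whenever $P'$ and $Q'$ are objects contained
in its source and target with $\rho(\varphi)(P')\le Q'$. All morphisms of a
transporter system are monomorphisms and epimorphisms
\cite[Proposition A.2]{BLO6}, so extensions are unique as well. When $S$ is
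finite, (III) is automatic, and (I) need only be checked for $P=S$
\cite[Definition 3.1 and Proposition 3.4]{OV}.

For $\FF$ saturated, a \emph{linking system} is a transporter system whose
objects include the $\FF$-centric $\FF$-radical subgroups, and in which
$E(P)=\eps(C_S(P))$ for each fully centralized object $P$; compare
\cite[Definition 1.9]{BLO6}. It is \emph{centric} if its objects are exactly the
$\FF$-centric subgroups. A \emph{$p$-local compact group} is a triple
$(S,\FF,\LL)$ with $\FF$ saturated and $\LL$ a centric linking system.

The following criterion is the form given by Oliver and Ventura to
\cite[Theorem A]{BCGLO}.

\begin{thm}[{\cite[Proposition 3.6]{OV}}]\label{criterion}
Let $\FF$ be a fusion system over a finite $p$-group $S$, with a transporter
system $\TT$. Suppose that each morphism of $\FF$ is a composite of restrictions
of morphisms between objects of $\TT$, and that each $\FF$-centric subgroup
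which is not an object of $\TT$ has an $\FF$-conjugate $Q$ with
$\Out_S(Q)\cap O_p(\Out_\FF(Q))\ne1$. Then $\FF$ is saturated.
\end{thm}

From now on $\g=(S,\FF,\LL)$ is a fixed $p$-local compact group. If $S$ is
finite, the constant sequence proves Theorem \ref{main}, so we assume $T\ne1$.

Let $p^e$ be the exponent of $S/T$. For $P\le S$, let $I(P)$ be the identity
component of the group of elements of $T$ fixed by every $\omega\in\Aut_\FF(T)$
that fixes $\{g^{p^e}\mid g\in P\}$ pointwise. The \emph{closure} of $P$ is
$P\bul=P\cdot I(P)$, and $P$ is \emph{closed} if $P=P\bul$. Note that
\begin{equation}\label{PA}
P\bul=P\cdot(P\bul)^\circ.
\end{equation}

\begin{prop}[{\cite[Lemma 3.2 and Proposition 3.3]{BLO3}}]\label{bullet}
Closure is idempotent and preserves inclusions. The closed subgroups form
finitely many $S$-conjugacy classes. Each $f\in\Hom_\FF(P,Q)$ has a unique
extension $f\bul\in\Hom_\FF(P\bul,Q\bul)$.
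\end{prop}

We use the following consequences freely. Uniqueness of extensions gives
$f\bul(P\bul)=f(P)\bul$, $N_S(P,Q)\subseteq N_S(P\bul,Q\bul)$ and
$C_S(P)=C_S(P\bul)$. The closed subgroups form finitely many $T$-classes, and
have finitely many orders. Hence, if $P$ is the union of a chain
$P_1\le P_2\le\cdots$, the chain $P_n\bul$ becomes constant, necessarily with
value $P\bul$. In particular, every $P$ has a finite subgroup $F$ with
$F\bul=P\bul$.

\subsection{Unstable Adams operations}

We use the normal operations of \cite{JLL}.

\begin{defi}\label{def:adams}
An \emph{unstable Adams operation of degree $\zeta\in\Z_p^\times$} consists of an
automorphism of $S$ and an automorphism of $\LL$, both written $\psi$, which
agree on objects. We require that $\psi(t)=t^\zeta$ for $t\in T$, that $\psi$
induce the identity on $S/T$, and that
\begin{equation}\label{covers}
\psi(\eps(g))=\eps(\psi(g))\qquad\text{and}\qquad
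\rho(\psi(\varphi))=\psi\circ\rho(\varphi)\circ\psi^{-1}
\end{equation}
for all morphisms $\eps(g)$ and $\varphi$ of $\LL$.
\end{defi}

\begin{thm}[{\cite[Theorem 4.1]{JLL}}]\label{existence}
If $m$ is large enough, every $\zeta\in1+p^m\Z_p$ is the degree of an unstable
Adams operation on $\g$.
\end{thm}

The operations form a group. Each $t\in T$ defines an operation $c_t$ of degree
$1$, with $c_t(\varphi)=\eps(t)\,\varphi\,\eps(t)^{-1}$, and
$\psi c_t=c_{\psi(t)}\psi$ for every $\psi$. An operation $\psi$ leaves each
subgroup of $T$ invariant. Therefore $I(\psi(P))=I(P)$, and
$\psi(P\bul)=\psi(P)\bul$.

\subsection{Normalizers and chains of automorphisms}

Let $Z\le S$ be abelian. Write $K(Z)$ for the group of automorphisms of $Z$ that
induce the identity on $Z/Z^\circ$, and put
\[
N(Z)=\{g\in N_S(Z)\mid c_g|_Z\in K(Z)\}.
\]
Let $\nn(Z)$ be the fusion system over $N(Z)$ whose morphisms $P\to Q$ are the
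restrictions of those $f\in\Hom_\FF(PZ,QZ)$ with $f|_Z\in K(Z)$. Call $Z$
\emph{extremal} if $|N(Z)|\ge|N(Y)|$ for all $\FF$-conjugates $Y$ of $Z$. Every
abelian subgroup has an extremal conjugate. Since isomorphisms $Y\to Z$ carry
$K(Y)$ to $K(Z)$, extremal means fully $K(Z)$-normalized in the sense of
\cite{BLO6}, and the results on $K$-normalizers proved there read as follows.

\begin{prop}[{\cite[Lemma 2.2(b) and Theorem 2.3]{BLO6}}]\label{Knorm}
If $Z$ is extremal, then $\nn(Z)$ is saturated. Moreover, for each
$h\in\Iso_\FF(Y,Z)$ there is $\bar h\in\Hom_\FF(N(Y),N(Z))$ with
$\bar h|_Y\in K(Z)\circ h$.
\end{prop}

\begin{lmm}\label{chain}
Let $Z$ be extremal, and let $Z\le R\le N(Z)$ with $R$ not $\FF$-centric. Then
there are subgroups $R=R_0,R_1,\dots,R_m$ containing $Z$, with
$C_S(R_m)\not\le R_m$, and for $1\le j\le m$ there are $\FF$-centric subgroups
$Q_j\le N(Z)$ and automorphisms $\varphi_j\in\Aut_\LL(Q_j)$ such that
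\[
R_{j-1}\le Q_j,\qquad \rho(\varphi_j)(R_{j-1})=R_j,\qquad
\rho(\varphi_j)|_Z\in K(Z).
\]
\end{lmm}

\begin{proof}
We first show that an $\nn(Z)$-centric subgroup $Q\ge Z$ is $\FF$-centric. Let
$f\in\Hom_\FF(Q,S)$, and apply Proposition \ref{Knorm} to $Y=f(Z)$ and
$h=(f|_Z)^{-1}$. Both $f(Q)$ and $C_S(f(Q))$ lie in $N(Y)$, and $\bar hf$ is a
morphism of $\nn(Z)$. Hence
$\bar h(C_S(f(Q)))\le C_{N(Z)}(\bar hf(Q))\le\bar hf(Q)$, and so
$C_S(f(Q))\le f(Q)$.

Thus $R$ is not $\nn(Z)$-centric, and some morphism of $\nn(Z)$ takes it to a
subgroup that does not contain its centralizer. Decompose this morphism by
Alperin's theorem in $\nn(Z)$. All the subgroups that occur contain $Z$, so the
$\nn(Z)$-centric ones are $\FF$-centric, and their automorphisms lift to $\LL$.
\end{proof}

\section{The telescopic transporter system}\label{Stel}

The category $\LL$ may have no finite objects, as happens when $S=T$. In this
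section we add some, using the construction of \cite[Section 2]{G16}. A
transporter system is \emph{telescopic} if each object is an increasing union of
finite objects.

\begin{defi}
Let $\Delta$ be the set of those $P\le S$ for which $P\bul$ is $\FF$-centric. The
category $\wL$ has object set $\Delta$ and morphism sets
\[
\Mor_{\wL}(P,Q)=\{\varphi\in\Mor_\LL(P\bul,Q\bul)\mid\rho(\varphi)(P)\le Q\},
\]
with the composition of $\LL$. For $g\in N_S(P,Q)$, the morphism $\eps(g)$ of
$\wL$ is $\eps(g)\colon P\bul\to Q\bul$. The functor $\rho$ of $\wL$ is that of
$\LL$ followed by restriction to $P$.
\end{defi}

\begin{prop}\label{telescopic}
The category $\wL$ is a telescopic transporter system associated to $\FF$, with
$E(P)=\eps(C_S(P))$ for all $P\in\Delta$. It contains $\LL$ as a full
subcategory. Unstable Adams operations extend to $\wL$, and \eqref{covers}
remains valid there.
\end{prop}

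\begin{proof}
By Proposition \ref{bullet} and its consequences, $\Delta$ is closed under
$\FF$-conjugacy and overgroups, and each of its members is an increasing union
of finite members. The fibre of $\rho$ over $f$ in $\wL$ is the fibre over
$f\bul$ in $\LL$, and $C_S(P)=C_S(P\bul)$. This gives (A) and the formula for
$E(P)$. Axioms (B) and (C) are inherited from $\LL$.

If $P$ and $Q$ are centric, restriction in $\LL$ defines a map
$\Mor_{\wL}(P,Q)\to\Mor_\LL(P,Q)$. On each fibre of $\rho$ it is an equivariant
map between free $C_S(P)$-orbits, so it is bijective. These bijections respect
composition, $\eps$ and $\rho$, and identify $\LL$ with a full subcategory of
$\wL$.

The index of $\eps(N_S(P))$ in $\Aut_{\wL}(P)$ equals that of $\Aut_S(P)$ in
$\Aut_\FF(P)$, so (I) holds for $P$ fully normalized. In (II), regard $\varphi$
as an isomorphism $P\bul\to Q\bul$ of $\LL$. It conjugates $\eps(\bar PP\bul)$
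into $\eps(\bar QQ\bul)$, and therefore has an extension
$\bar\varphi\colon\bar PP\bul\to\bar QQ\bul$ in $\LL$. Restricting (C) to $P\bul$
gives $\eps(\rho(\bar\varphi)(g))=\varphi\,\eps(g)\,\varphi^{-1}$ for
$g\in\bar P$. Hence $\rho(\bar\varphi)(\bar P)\le\bar Q$, and $\bar\varphi$
restricts to the required morphism $\bar P\to\bar Q$. In (III), put
$P=\bigcup P_n$. For large $n$ we have $P_n\bul=P\bul$, so the $\varphi_n$ are
eventually one and the same element of $\Mor_\LL(P\bul,S)=\Mor_{\wL}(P,S)$.

Finally, an operation commutes with closure, and so acts on $\wL$ through its
action on the sets $\Mor_\LL(P\bul,Q\bul)$. This extends the action on $\LL$
because operations preserve inclusions.
\end{proof}

\begin{lmm}\label{nerve}
Let $\wL_{\mathrm{fin}}\subseteq\wL$ be the full subcategory of finite objects.
The inclusions induce homotopy equivalences
$|\wL_{\mathrm{fin}}|\simeq|\wL|\simeq|\LL|$.
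\end{lmm}

\begin{proof}
Let $Q\in\Delta$. Morphisms of $\wL$ are monomorphisms, and factor as an
isomorphism followed by an inclusion. So the overcategory
$\wL_{\mathrm{fin}}/Q$ is equivalent to the poset of finite members of $\Delta$
contained in $Q$. This poset is nonempty and directed, hence contractible, and
Quillen's Theorem A \cite{Qu} gives the first equivalence. The functor
$P\mapsto P\bul$ from $\wL$ to $\LL$ is a homotopy inverse for the second, by
means of the natural inclusions $P\to P\bul$.
\end{proof}

\section{Fixed points of unstable Adams operations}\label{Sfix}

In this section we prove Theorem \ref{main}. We begin with the precise meaning of
its statement.

\begin{defi}[{\cite[Definition 3.1]{G16}}]\label{def:approx}
An \emph{approximation of $\g$ by $p$-local finite groups}, relative to a
telescopic transporter system $\wL$ for $\FF$ which contains $\LL$ as a full
subcategory, is a sequence $\{(S_i,\FF_i,\LL_i)\}_{i\ge0}$ with these properties.
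\begin{enumerate}[(i)]
\item The $S_i$ are finite subgroups with union $S$.
\item Each $\FF_i$ is a saturated fusion system over $S_i$, and $\LL_i$ is a
linking system associated to it; in particular, the $\FF_i$-centric
$\FF_i$-radical subgroups are objects of $\LL_i$. Moreover,
$\LL_i\subseteq\LL_{i+1}\subseteq\wL$.
\item Each morphism $P\to Q$ of $\wL$ restricts, for all large $i$, to a morphism
$P_i\to Q_i$ of $\LL_i$, where $\bigcup P_i=P$ and $\bigcup Q_i=Q$.
\end{enumerate}
\end{defi}

We always take for $\wL$ the system of Section \ref{Stel}.

\subsection{Preliminary results}

For an operation $\psi$, let $S_\psi\le S$ be its group of fixed points. If the
degree is not $1$, then $S_\psi\cap T$ is finite, and so is $S_\psi$.

We say that a statement about $\psi$ holds \emph{near the identity} if there is a
finite set of morphisms of $\wL$ such that it holds for every operation of degree
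different from $1$ that fixes them. Since $\psi$ fixes $g\in S$ if and only if it
fixes $\eps(g)\in\Aut_\LL(S)$, we may prescribe elements of $S$ as well. For
instance, $S_\psi\bul=S$ near the identity, because $S$ is the closure of a
finite subgroup.

\begin{hyp}\label{hyp}
The letters $\psi$ and $\sigma$ will denote operations of degree different from
$1$ whose groups of fixed points have closure $S$.
\end{hyp}

\begin{defi}
Let $\LL_\psi\subseteq\wL$ be the subcategory whose objects are the members of
$\Delta$ contained in $S_\psi$, and whose morphisms are those fixed by $\psi$.
Let $\FF_\psi$ be the fusion system over $S_\psi$ whose morphisms are the
composites of restrictions of the $\rho(\varphi)$, for $\varphi$ in $\LL_\psi$.
\end{defi}

Restrictions and extensions are unique. So, between $\psi$-invariant objects,
restrictions and extensions of fixed morphisms are fixed. Also, if
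$\varphi\colon P\to Q$ is fixed, then $\rho(\varphi)$ commutes with $\psi$, and
maps $P\cap S_\psi$ into $Q\cap S_\psi$. It follows that
\begin{equation}\label{restrict}
\begin{gathered}
\text{if $\varphi\colon P\to Q$ is fixed by $\psi$ and $P\cap S_\psi\in\Delta$,}\\
\text{then $\varphi$ restricts to a morphism $P\cap S_\psi\to Q\cap S_\psi$ of $\LL_\psi$.}
\end{gathered}
\end{equation}
For any given morphism $\varphi$ of $\wL$, the hypotheses of \eqref{restrict}
hold near the identity: it suffices to fix $\varphi$ and the elements of a finite
subgroup $F\le P$ with $F\bul=P\bul$.

\begin{prop}\label{transp}
The category $\LL_\psi$ is a finite transporter system associated to $\FF_\psi$,
with $E(P)=\eps(C_{S_\psi}(P))$ for every object $P$.
\end{prop}

\begin{proof}
The object set is closed under $\FF_\psi$-conjugacy and overgroups in $S_\psi$.
A composite of restrictions that starts at an object thus passes only through
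objects, and lifts to $\LL_\psi$. So $\rho$ is onto on morphism sets. Two fixed
morphisms $P\to Q$ with the same image under $\rho$ differ by $\eps(u)$ for a
unique $u\in C_S(P)$, which must then be fixed. This proves finiteness, the
formula for $E(P)$, and the first part of (A). The rest of (A), and (B) and (C),
are inherited from $\wL$. So is (II), because extensions of fixed morphisms are
fixed. Finally, since $S_\psi\bul=S$, the group $\Aut_{\LL_\psi}(S_\psi)$ is a
subgroup of $\Aut_\LL(S)$, and it meets $\eps(S)$ in $\eps(S_\psi)$. Its quotient
by $\eps(S_\psi)$ embeds in $\Aut_\LL(S)/\eps(S)\cong\Out_\FF(S)$, which has
order prime to $p$. This gives (I).
\end{proof}

\begin{lmm}\label{converge}
Let $\Psi$ be an operation of degree $\zeta\equiv1\pmod p$. Each element of $S$,
and each morphism of $\wL$, is fixed by $\Psi^{p^i}$ for all large $i$.
\end{lmm}

\begin{proof}
For $u$ in a $\Psi$-invariant abelian subgroup of $S$, put
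$u_k=u\,\Psi(u)\cdots\Psi^{k-1}(u)$. If $\Psi^{p^a}(u)=u$ and $u^{p^b}=1$, then
$u_k=1$ for $k=p^{a+b}$.

The lemma holds for elements of $T$, since $\zeta^{p^i}\to1$. If $g\in S$, then
$\Psi(g)=gu$ with $u\in T$, and $\Psi^k(g)=gu_k$. So it holds for elements of
$S$.

Let $\varphi\in\Mor_{\wL}(P,Q)$, and choose a finite $F\le P$ with $F\bul=P\bul$.
Each subgroup of $S$ is generated by a subtorus of $T$ and finitely many
elements. Replacing $\Psi$ by some $\Psi^{p^i}$, we may therefore assume that it
preserves $P$ and $Q$, and fixes $F$ and $\rho(\varphi)(F)$ pointwise. Then
$\rho(\Psi(\varphi))$ and $\rho(\varphi)$ agree on $F$, and hence on $P$ by
Proposition \ref{bullet}. Thus $\Psi(\varphi)=\varphi\,\eps(u)$ with $u$ in the
abelian group $C_S(P)=Z(P\bul)$, and $\Psi^k(\varphi)=\varphi\,\eps(u_k)$.
\end{proof}

The next lemma is the form of Lang's theorem that we need.

\begin{lmm}\label{lang}
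Let $Q$ be a $\sigma$-invariant $\FF$-centric subgroup, let $A\le Q$ be a torus,
and let $\gamma\in\Aut_\LL(Q)$. If $\sigma(\gamma)\in\eps(A)\gamma$, then
$\sigma$ fixes some element of $\eps(A)\gamma$.
\end{lmm}

\begin{proof}
Write $\sigma(\gamma)=\eps(b)\gamma$, and let $\zeta\ne1$ be the degree of
$\sigma$. Since $A$ is divisible, there is $a\in A$ with $a^{\zeta-1}=b^{-1}$.
Then $\sigma(\eps(a)\gamma)=\eps(a^\zeta b)\gamma=\eps(a)\gamma$.
\end{proof}

\subsection{Saturation and the existence of approximations}

Call $P\le S_\psi$ \emph{dispensable} in $\FF_\psi$ if it has an
$\FF_\psi$-conjugate $Q$ such that
\[
c_y\in O_p(\Aut_{\FF_\psi}(Q))\qquad\text{for some }
y\in N_{S_\psi}(Q)\setminus Q.
\]
A subgroup that is not $\FF_\psi$-centric is dispensable, with $c_y=1$. If $P$ is
$\FF_\psi$-centric and dispensable, then $c_y$ is not inner. In that case
$\Out_{S_\psi}(Q)\cap O_p(\Out_{\FF_\psi}(Q))\ne1$, and $P$ is not
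$\FF_\psi$-radical.

\begin{prop}\label{key}
Near the identity, every $P\le S_\psi$ with $P\notin\Delta$ is dispensable in
$\FF_\psi$.
\end{prop}

\begin{proof}
The closed subgroups form finitely many $T$-classes. So we may fix a closed
subgroup $R$ that is not $\FF$-centric, and consider only those $P$ with
$P\bul={}^tR$ for some $t\in T$. The finitely many things that we ask $\psi$ to
fix will depend on $R$, but not on $P$ or $t$. Put
\[
A=R^\circ\qquad\text{and}\qquad Z=\{z\in T\mid[z,R]\le A\}.
\]
Thus $A$ and $Z$ are normal in $RT$, and $Z/A$ is central in $RT/A$.

\smallskip

\textbf{Case 1.} Suppose that $Z\not\le R$, and let $\psi$ fix an element of
$Z\setminus R$. This element commutes with $t$, so it does not lie in ${}^tR$.
Hence $Y=Z\cap S_\psi$ is normalized by $P$ and not contained in $P$. As $P$ is
proper in the finite $p$-group $PY$, there is $y\in N_Y(P)\setminus P$.

Put $B=P\cap A$. It is invariant under $\Aut_{\FF_\psi}(P)$, because these
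automorphisms extend to $P\bul$, whose identity component is $A$. The elements of
$\Aut_{\FF_\psi}(P)$ that act trivially on $B$ and on $P/B$ therefore form a
normal $p$-subgroup. It contains $c_y$, since $y\in T$ and $[y,P]\le P\cap A$. So
$P$ is dispensable.

\smallskip

\textbf{Case 2.} Suppose that $Z\le R$. Then $Z^\circ=A$ and $RT\le N(Z)$.

We may assume that $Z$ is extremal. Indeed, Proposition \ref{Knorm} gives
$f\in\Hom_\FF(N(Z),S)$ with $f(Z)$ extremal. Morphisms defined on $T$ preserve
$T$. So $C_S(T)$ is its own only $\FF$-conjugate and is $\FF$-centric, as is its
overgroup $N(Z)$. Thus $f$ lifts to $\LL$. By \eqref{restrict}, near the identity
each $P$ under consideration is $\FF_\psi$-conjugate to $f(P)$, whose closure is
$T$-conjugate to $f(R)$. We can therefore replace $R$, $A$, $Z$ by $f(R)$,
$f(A)$, $f(Z)$.

Choose $R_j$, $Q_j$ and $\varphi_j$ as in Lemma \ref{chain}, and
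$x\in C_S(R_m)\setminus R_m$. Choose finite subgroups $F\le R$ and $F_j\le Q_j$
with $R=FA$ and $F_j\bul=Q_j\bul$. Let $\psi$ fix $x$, the $\varphi_j$, and the
elements of $F$ and of the $F_j$.

Now let $P\le S_\psi$ with $P\bul={}^tR$, and set
\[
z=t^{-1}\psi(t),\qquad \sigma=c_t^{-1}\psi\,c_t=c_z\psi,\qquad P_0=t^{-1}Pt.
\]
The operation $c_t$ carries $(S_\sigma,\FF_\sigma,\LL_\sigma)$ isomorphically
onto $(S_\psi,\FF_\psi,\LL_\psi)$. It is thus enough to show that $P_0$ is not
$\FF_\sigma$-centric. We have $P_0\le S_\sigma$ and $P_0\bul=R$, so $R=P_0A$ by
\eqref{PA}. Hence $\sigma$ preserves $R$ and acts trivially on $R/A$. So does
$\psi$, since $R=FA$, and therefore so does $c_z=\sigma\psi^{-1}$. In other
words, $z\in Z$.

Let $\gamma\in\Aut_\LL(Q_j)$ be either $\varphi_j$, or $\eps(g)$ with $g\in F_j$.
Then $\psi$ fixes $\gamma$, and $\rho(\gamma)$ acts trivially on $Z/A$. Since
$z\in Z\le Q_j$, the operation $\sigma$ preserves $Q_j$, and axiom (C) gives
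\[
\sigma(\gamma)=\eps(z)\,\gamma\,\eps(z)^{-1}
=\eps\bigl(z\cdot\rho(\gamma)(z)^{-1}\bigr)\,\gamma\in\eps(A)\gamma.
\]
By Lemma \ref{lang}, we conclude that
\begin{enumerate}[(a)]
\item $F_j\le A\cdot(Q_j\cap S_\sigma)$; and
\item $\sigma$ fixes $\varphi_j'=\eps(a_j)\varphi_j$ for some $a_j\in A$.
\end{enumerate}

We show by induction on $j$ that $P_0$ is $\FF_\sigma$-conjugate to a subgroup
$P_j$ with $P_j\bul=R_j$. Suppose that $P_{j-1}$ is given. The closure of
$Q_j\cap S_\sigma$ contains $P_{j-1}\bul=R_{j-1}$, and hence $A$. By (a) it
contains $F_j$, and hence $Q_j$. Thus $Q_j\cap S_\sigma\in\Delta$. By (b) and
\eqref{restrict}, $\varphi_j'$ restricts to an automorphism of $Q_j\cap S_\sigma$
in $\LL_\sigma$. Put $P_j=\rho(\varphi_j')(P_{j-1})$. Its closure is
$\rho(\varphi_j')(R_{j-1})={}^{a_j}R_j=R_j$, as required.

Finally, $x$ commutes with $z\in Z\le R_m$, so $\sigma(x)=x$. Hence
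$x\in C_{S_\sigma}(P_m)\setminus P_m$, and $P_0$ is not $\FF_\sigma$-centric.
\end{proof}

Together with Theorem \ref{existence}, the following result proves Theorem
\ref{main}.

\begin{thm}\label{final}
Near the identity, $\FF_\psi$ is saturated and $\LL_\psi$ is a linking system
associated to it. If $\Psi$ is any unstable Adams operation of degree
$\zeta\equiv1\pmod p$ with $\zeta\ne\pm1$, and $n$ is large enough, then the
fixed-point triples $(S_i,\FF_i,\LL_i)$ of the operations
$\psi_i=\Psi^{p^{n+i}}$, $i\ge0$, form an approximation of $\g$ by $p$-local
finite groups. Moreover, $\hocolim|\LL_i|\simeq|\LL|$.
\end{thm}

\begin{proof}
Near the identity, Propositions \ref{transp} and \ref{key} verify the hypotheses
of Theorem \ref{criterion} for $\FF_\psi$ and $\LL_\psi$. They also show that the
$\FF_\psi$-centric $\FF_\psi$-radical subgroups are objects of $\LL_\psi$, and
that $E(P)=\eps(C_{S_\psi}(P))$. This proves the first assertion.

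The unit $\zeta$ has infinite order, so no $\psi_i$ has degree $1$. By Lemma
\ref{converge}, a statement that holds near the identity holds for $\Psi^{p^k}$
for all large $k$. Choose $n$ so that Hypothesis \ref{hyp} and the first
assertion hold for every $\psi_i$. Since $\psi_{i+1}=\psi_i^p$, we have
$\LL_i\subseteq\LL_{i+1}$, and condition (ii) of Definition \ref{def:approx} is
satisfied. Condition (i) follows from Lemma \ref{converge}. Condition (iii)
follows from \eqref{restrict}, with $P_i=P\cap S_i$ and $Q_i=Q\cap S_i$.

By Lemma \ref{converge} again, $\bigcup\LL_i=\wL_{\mathrm{fin}}$. The spaces
$|\LL_i|$ form an increasing sequence of subcomplexes with union
$|\wL_{\mathrm{fin}}|$, so Lemma \ref{nerve} gives
$\hocolim|\LL_i|\simeq|\wL_{\mathrm{fin}}|\simeq|\LL|$.
\end{proof}

\subsection{An example}

We close by showing that a subgroup outside $\Delta$ can be centric in a
fixed-point system, so that Case 1 above cannot be avoided. Let $p=2$, and let
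$\g$ be associated to $U(2)$. Then $S=T\rtimes\langle w\rangle$, where $T$ is
diagonal and $w$ is the nontrivial permutation matrix. Let $A\le T$ be the torus
of scalars, and put $z=\diag(1,-1)$, so that ${}^zw=-w$. Take an operation $\psi$
that fixes $w$, of degree $\zeta\in1+2^n\Z_2^\times$ with $n\ge2$, and put
$\sigma=c_z\psi$. Since $T$ is divisible, $\sigma$ is conjugate to $\psi$.

If $a\in A$ has order $2^{n+1}$, then $a^{\zeta-1}=-1$, and $\sigma$ fixes $aw$.
The group $P=\langle aw\rangle$ has closure $R=A\times\langle w\rangle$. This is
conjugate in $U(2)$ to a subgroup of $T$, so $P\notin\Delta$. An
$\FF_\sigma$-conjugate $g$ of $aw$ satisfies $g^2=a^2$, and lies outside $T$
because $T\cap S_\sigma$ has exponent $2^n$. Hence $C_S(g)=A\langle g\rangle$,
and $C_{S_\sigma}(g)=\langle a^2,g\rangle=\langle g\rangle$. So $P$ is
$\FF_\sigma$-centric. Here $Z=A\times\langle z\rangle$ is not contained in $R$,
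and the twisting element $z$ itself shows that $P$ is dispensable.

\end{document}
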